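\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{xcolor}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\aff}[1]{\widehat{#1}}
\newcommand{\gaff}{\aff{\g}}
\newcommand{\iso}{\cong}
\newcommand{\clfw}{\overline{\Lambda}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\coroot}{\alpha^{\vee}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\oneb}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

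\numberwithin{equation}{section}

\title[Special KR crystals from PBW monomials]{Special Kirillov--Reshetikhin crystals\\ from PBW monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, type-independent proof of the theorem of Jang and Scrimshaw that realizes the Kirillov--Reshetikhin crystal $B^{r,s}$ on Lusztig data, for every special node $r$ and every $s \geq 1$.
The proof takes place in the module: the Chevalley generator $E_0$ commutes with the classical lowering operators, and so it acts on a PBW monomial by raising the last exponent.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $\gaff$ be an affine Lie algebra with classical subalgebra $\g$.
The Kirillov--Reshetikhin (KR) modules $W^{r,s}$ are finite dimensional irreducible $U_q'(\gaff)$-modules, indexed by a node $r$ of $\g$ and an integer $s \geq 1$.
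In many cases they are known to have crystal pseudobases~\cite{KMN92,OS08,NS21}, and the resulting crystals $B^{r,s}$ have been described type by type for all nonexceptional $\gaff$~\cite{FOS09}.
The node $r$ is called special if a diagram automorphism carries $0$ to $r$.
For such a node, $W^{r,s}$ restricts to the irreducible $U_q(\g)$-module $V(s\clfw_r)$, so describing $B^{r,s}$ amounts to placing the $0$-arrows on the classical crystal $B(s\clfw_r)$.

These arrows take a very simple form in terms of Lusztig data.
For a suitable reduced word of the longest element, the crystal operator $e_0$ adds $1$ to the entry indexed by the root $\Theta = \delta - \alpha_0$.
Models of this kind were found by Kwon~\cite{Kwon13} in types $A_n^{(1)}$, $C_n^{(1)}$, and $D_{n+1}^{(2)}$, by Jang and Kwon~\cite{JK19} in type $D_n^{(1)}$, and by Jang~\cite{Jang22} in types $E_{6,7}^{(1)}$.
The statement for all special nodes is the main theorem of Jang and Scrimshaw~\cite[Thm.~5.2]{JS26}.
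They compare the model with $B^{r,s}$ after restriction to three Levi subalgebras and then apply a reconstruction theorem of Jones and Schilling~\cite{JS10}.
This requires an analysis of Levi highest weight elements, which they carry out in tensor powers of minuscule crystals and transfer to the remaining nodes with virtual crystals.
More recently, Okado~\cite{Okado26} obtained a different polytope model for several of these crystals from geometric crystals, with the node $0$ treated type by type.

The purpose of this paper is to prove the Jang--Scrimshaw theorem (Theorem~\ref{thm:main}) directly, with no division into cases.
Let $v$ be the highest weight vector of $W^{r,s}$.
The module is spanned by the PBW monomials $F_{\beta_1}^{(c_1)} \cdots F_{\beta_\ell}^{(c_\ell)} v$, where the last root $\beta_\ell$ is $\Theta$.
The weight space containing $F_\Theta^{(k)} v$ has dimension at most one, so this vector agrees with $E_0^{(k)} v$ up to a scalar $u_k$, which turns out to be a unit at $q = 0$.
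Since $E_0$ commutes with $F_i$ for every $i \neq 0$, we get
\begin{equation}
\label{eq:intro}
E_0^{(k)} \cdot F_{\beta_1}^{(c_1)} \cdots F_{\beta_{\ell-1}}^{(c_{\ell-1})} v
= u_k \, F_{\beta_1}^{(c_1)} \cdots F_{\beta_{\ell-1}}^{(c_{\ell-1})} F_{\Theta}^{(k)} v.
\end{equation}
An elementary lemma about $\mathfrak{sl}_2$ allows us to read~\eqref{eq:intro} at $q = 0$, and the result is the theorem.

Thus we need no branching rules, reconstruction theorem, minuscule combinatorics, or virtual crystals, and we do not have to check beforehand that the model is a regular crystal.
We quote only the standard theory of crystal bases and PBW bases in finite type (Theorems~\ref{thm:kashiwara} and~\ref{thm:PBW}), together with the classical irreducibility of $W^{r,s}$ and the existence of $B^{r,s}$ (Theorem~\ref{thm:KR}).
These results are also the starting point of~\cite{JS26}, and none of them describes a $0$-arrow.

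The closest antecedent of~\eqref{eq:intro} that we know is in the work of Jang, Kwon, and Park~\cite{JKP21,JKP24} and of Jang~\cite{Jang25}.
They construct prefundamental representations of the Borel subalgebra on a unipotent quantum coordinate ring by letting $E_0$ act as multiplication by the root vector for $\Theta$.
Equation~\eqref{eq:intro} is a finite dimensional counterpart of that action.
Our observation is that it holds automatically in $W^{r,s}$ and already determines the crystal.

Section~\ref{sec:roots} collects what we need about the root $\Theta$.
Section~\ref{sec:crystals} reviews crystal bases and PBW bases and contains the $\mathfrak{sl}_2$ lemma.
The theorem is stated and proved in Section~\ref{sec:KR}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Root systems and special nodes}
\label{sec:roots}

Our reference for affine root systems is~\cite[Ch.~4, Ch.~6]{Kac90}.
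Write $I$ for the index set of $\gaff$, and $\alpha_i$, $\coroot_i$, $\Lambda_i$ for its simple roots, simple coroots, and fundamental weights.
Let $(\ ,\ )$ be the invariant form, $\delta = \sum_i a_i \alpha_i$ the null root, and $\sum_i a_i^{\vee} \coroot_i$ the canonical central element.
The classical subalgebra $\g$ has index set $I_0 = I \setminus \{0\}$, root system $\Phi = \Phi^+ \sqcup \Phi^-$, weight lattice $P$, fundamental weights $\clfw_i$, and Weyl group $W$ with longest element $w_0$.

Throughout, $r \in I_0$ is a \defn{special node}, that is, the image of $0$ under an automorphism of the Dynkin diagram of $\gaff$.
Type $A_{2n}^{(2)}$ has no such node, so $a_0 = a_0^{\vee} = 1$, and
\[
\Theta := \delta - \alpha_0 = \sum_{i \in I_0} a_i \alpha_i
\]
is a dominant root of $\g$.
It is the highest root when $\gaff$ is untwisted and the highest short root when $\gaff$ is twisted.
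Diagram automorphisms preserve labels and root lengths, whence
\begin{equation}
\label{eq:special}
a_r = a_r^{\vee} = 1,
\qquad\qquad
(\alpha_r, \alpha_r) = (\alpha_0, \alpha_0) = (\Theta, \Theta).
\end{equation}
Weights of $U_q'(\gaff)$-modules are taken modulo $\delta$, and we identify $P$ with the lattice of level zero weights through $\clfw_i = \Lambda_i - a_i^{\vee} \Lambda_0$.
Then $\alpha_0 = -\Theta$ in $P$, and $\inner{\clfw_r}{\coroot_0} = -1$.

Put $J = I_0 \setminus \{r\}$.
Let $\Phi_J$ and $W_J$ be the corresponding root subsystem and parabolic subgroup, and let $w_J$ be the longest element of $W_J$.
The shortest element of $w_0 W_J$ is $w^J = w_0 w_J$.
Fix any reduced word $\ii_0 = (i_1, \dotsc, i_N)$ of $w_0$ that begins with a reduced word $(i_1, \dotsc, i_\ell)$ of $(w^J)^{-1} = w_J w_0$.
It lists the positive roots as
\begin{equation}
\label{eq:beta}
\beta_k = s_{i_1} \cdots s_{i_{k-1}} (\alpha_{i_k}) \qquad (1 \leq k \leq N).
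\end{equation}
The first $\ell$ of these are the positive roots that $w_0 w_J$ makes negative, so
\begin{equation}
\label{eq:first_roots}
\{\beta_1, \dotsc, \beta_\ell\} = \{\beta \in \Phi^+ \mid w_J \beta \in \Phi^+\} = \Phi^+ \setminus \Phi_J.
\end{equation}

The first part of the next lemma is well known (\textit{cf.}~\cite[Prop.~2.4]{JS26}).

\begin{lem}
\label{lem:roots}
\mbox{}
\begin{enumerate}[\rm (1)]
\item We have $\beta_\ell = w_J \alpha_r = \Theta$.
\item For $k \geq 0$, the only expression of $k\Theta$ as a $\ZZ_{\geq 0}$-linear combination of $\beta_1, \dotsc, \beta_\ell$ is $k \beta_\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The root $\beta_\ell = w_J(-w_0 \alpha_{i_\ell})$ is the image of a simple root under $w_J$.
That simple root is $\alpha_r$ because $\beta_\ell \notin \Phi_J$.

The coefficient of $\alpha_r$ in the root $w_J \Theta$ is $a_r = 1$, so $w_J \Theta = \alpha_r + \eta$ with $\eta \in \sum_{j \in J} \ZZ_{\geq 0} \alpha_j$.
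Since $\Theta$ is dominant and $w_J \eta$ is a sum of negative roots, we have $(w_J \Theta, \eta) = (\Theta, w_J \eta) \leq 0$.
Hence
\[
(\alpha_r, \alpha_r) = (w_J \Theta - \eta, w_J \Theta - \eta) \geq (\Theta, \Theta) + (\eta, \eta),
\]
and~\eqref{eq:special} forces $\eta = 0$.

(2) By~\eqref{eq:first_roots} and~(1), applying $w_J$ to such an expression writes $k \alpha_r$ as a sum of positive roots.
Each of them must be $\alpha_r$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background on crystal bases}
\label{sec:crystals}

\subsection{Crystal pseudobases}

Let $U_q'(\gaff)$ be the quantum affine algebra over $\QQ(q)$ without the degree operator.
Its Chevalley generators are $E_i, F_i$ ($i \in I$), with divided powers $E_i^{(n)}, F_i^{(n)}$.
The negative half $U_q^-(\g)$ of the subalgebra $U_q(\g)$ is generated by the $F_i$ with $i \in I_0$.
The defining relations $E_0 F_i = F_i E_0$ for $i \neq 0$ give
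\begin{equation}
\label{eq:commute}
E_0 X = X E_0 \qquad \text{for all } X \in U_q^-(\g).
\end{equation}

Let $M$ be a finite dimensional weight module over $U_q'(\gaff)$ or $U_q(\g)$, and let $i$ be a node.
If $y \in M$ is a nonzero weight vector with $F_i y = 0$, and $m = -\inner{\wt(y)}{\coroot_i}$, then $E_i^{(n)} y \neq 0$ exactly for $0 \leq n \leq m$.
The vectors $E_i^{(n)} y$ obtained in this way span $M$, and the \defn{Kashiwara operators} $e_i, f_i$ are the linear maps with
\begin{equation}
\label{eq:kashiwara_ops}
e_i \bigl( E_i^{(n)} y \bigr) = E_i^{(n+1)} y,
\qquad
f_i \bigl( E_i^{(n)} y \bigr) = E_i^{(n-1)} y
\qquad (0 \leq n \leq m),
\end{equation}
where $E_i^{(-1)} = 0$ (see, \textit{e.g.},~\cite[Sec.~2.2]{NS21}).
In particular, $1 - e_i f_i$ maps $M$ into $\ker F_i$.

Let $A \subseteq \QQ(q)$ be the local ring of functions with no pole at $q = 0$.
A \defn{crystal lattice} of $M$ is a free $A$-submodule $L$ that spans $M$, is the sum of its weight spaces $L_\mu$, and is stable under all $e_i, f_i$.
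We write $\overline{x}$ for the class of $x \in L$ in $L/qL$.
A \defn{crystal pseudobase}~\cite{KMN92} is a pair $(L, B)$, where $L$ is a crystal lattice and
\begin{itemize}
\item $B = B' \sqcup (-B')$ for a $\QQ$-basis $B'$ of $L/qL$ made of weight vectors;
\item $B \sqcup \{0\}$ is stable under all $e_i, f_i$;
\item for $b, b' \in B$, the equalities $f_i b = b'$ and $b = e_i b'$ are equivalent.
\end{itemize}
Its \defn{crystal} is $B/\{\pm 1\}$, where $\varepsilon_i(b)$ and $\varphi_i(b)$ are the largest $n$ such that $e_i^n b \neq 0$ and $f_i^n b \neq 0$, respectively.
We say that $b \in B$ \defn{occurs} in $z \in L/qL$ if $\pm b$ has nonzero coefficient when $z$ is expanded in $B'$.

The operators $E_i^{(k)}$ and $e_i^k$ agree on $\ker F_i$.
We need to compare them on a vector that lies at the end of its $i$-string only modulo $q$.
This is a consequence of the usual decomposition of a crystal lattice into strings~\cite{Kas91}, which we reprove to take care of the signs.

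\begin{lem}
\label{lem:sl2}
Let $(L, B)$ be a crystal pseudobase of $M$, and let $x \in L$ be such that $b = \overline{x}$ lies in $B$ and $f_i b = 0$.
\begin{enumerate}[\rm (1)]
\item We have $x \notin E_i M$.
\item If $0 \leq k \leq \varepsilon_i(b)$ and $E_i^{(k)} x \in L$, then $e_i^k b$ occurs in $\overline{E_i^{(k)} x}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b_1 = b, b_2, \dotsc, b_m$ represent, up to sign, the elements of $B$ killed by $f_i$.
The elements $e_i^n b_p$ with $0 \leq n \leq \varepsilon_i(b_p)$ represent $B/\{\pm 1\}$, so they form a basis of $L/qL$.
Lift $b_p$ to a weight vector $y_p \in L$.
Replacing $y_p$ with $(1 - e_i f_i) y_p$ does not change its class, so we may assume $F_i y_p = 0$.
Then $E_i^{(n)} y_p = e_i^n y_p$ lifts $e_i^n b_p$, and by Nakayama's lemma
\[
\bigl\{ E_i^{(n)} y_p \bigm| 1 \leq p \leq m, \ 0 \leq n \leq \varepsilon_i(b_p) \bigr\}
\]
is an $A$-basis of $L$.
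Moreover, $E_i^{(n)} y_p = 0$ for $n > \varepsilon_i(b_p)$, since otherwise $f_i^n e_i^n y_p = y_p$ would give $e_i^n b_p \neq 0$.

Expand $x$ in this basis, and let $a \in 1 + qA$ be the coefficient of $y_1$.
The operator $E_i^{(k)}$ sends $E_i^{(n)} y_p$ to a scalar multiple of $E_i^{(n+k)} y_p$.
Hence $y_1$ has coefficient $0$ in every vector of $E_i M$, which proves~(1).
Likewise, $E_i^{(k)} y_1$ has coefficient $a$ in $E_i^{(k)} x$, which proves~(2).
\end{proof}

\subsection{Highest weight crystals}

For dominant $\lambda \in P$, let $V(\lambda)$ be the irreducible $U_q(\g)$-module with a highest weight vector $v$ of weight $\lambda$.
Let $(L(\lambda), B(\lambda))$ be its crystal base, which is generated from $v$ by the $f_i$ with $i \in I_0$.
Let $(L(\infty), B(\infty))$ be the crystal base of $U_q^-(\g)$.
We put $\varepsilon_i^*(b) = \varepsilon_i(b^*)$, where $*$ is Kashiwara's involution of $B(\infty)$.

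\begin{thm}[{\cite[Sec.~2.6, Thm.~5]{Kas91}, \cite[Prop.~8.2]{Kas95}}]
\label{thm:kashiwara}
\mbox{}
\begin{enumerate}[\rm (1)]
\item The only crystal lattice $L$ of $V(\lambda)$ with $L_\lambda = Av$ is $L(\lambda)$.
\item The map $X \mapsto Xv$ sends $L(\infty)$ onto $L(\lambda)$.
Modulo $q$, it induces a bijection
\[
\{ b \in B(\infty) \mid \varepsilon_i^*(b) \leq \inner{\lambda}{\coroot_i} \text{ for all } i \in I_0 \} \longrightarrow B(\lambda)
\]
and kills the other elements of $B(\infty)$.
This bijection preserves each $\varepsilon_i$ and identifies the crystal graph of $B(\lambda)$ with an induced subgraph of that of $B(\infty)$.
\end{enumerate}
\end{thm}

\subsection{Lusztig data}

Let $T_i = T''_{i,1}$ be Lusztig's braid automorphism of $U_q(\g)$~\cite{Lus93}.
For any reduced word $(i_1, \dotsc, i_N)$ of $w_0$, with roots $\beta_k$ as in~\eqref{eq:beta}, the root vector $F_{\beta_k} = T_{i_1} \cdots T_{i_{k-1}}(F_{i_k})$ lies in $U_q^-(\g)$ and has weight $-\beta_k$.
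The \defn{PBW monomial} with \defn{Lusztig datum} $\cc = (c_\beta)_{\beta \in \Phi^+} \in \ZZ_{\geq 0}^N$ is
\[
F^{(\cc)} = F_{\beta_1}^{(c_{\beta_1})} F_{\beta_2}^{(c_{\beta_2})} \cdots F_{\beta_N}^{(c_{\beta_N})}.
\]

\begin{thm}[{\cite{Lus90,Lus93,Saito94}}]
\label{thm:PBW}
For every reduced word of $w_0$, the PBW monomials form an $A$-basis of $L(\infty)$ whose reduction modulo $q$ is $B(\infty)$.
If $\beta_N = \alpha_j$, then $\varepsilon_j^*$ takes the value $c_{\beta_N}$ on the class of $F^{(\cc)}$.
\end{thm}

We use the word $\ii_0$ of Section~\ref{sec:roots} to identify $B(\infty)$ with $\ZZ_{\geq 0}^N$.
For $s \geq 1$, set
\[
\B^J = \{ \cc \mid c_\beta = 0 \text{ for all } \beta \in \Phi_J \cap \Phi^+ \},
\qquad
\B^{J,s} = \{ \cc \in \B^J \mid \varepsilon_r^*(\cc) \leq s \}.
\]
It is known that $\B^{J,s}$ parameterizes $B(s\clfw_r)$ (see~\cite{JK19,JS26}); we include the argument.

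\begin{lem}
\label{lem:classical}
Let $\lambda = s\clfw_r$ and $\cc \in \ZZ_{\geq 0}^N$.
\begin{enumerate}[\rm (1)]
\item If $\cc \notin \B^J$, then $F^{(\cc)} v = 0$ in $V(\lambda)$.
\item We have $\cc \in \B^{J,s}$ if and only if $\varepsilon_i^*(\cc) \leq \inner{\lambda}{\coroot_i}$ for all $i \in I_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By~\eqref{eq:first_roots}, the rightmost root vector $F_\beta$ appearing in $F^{(\cc)}$ has $\beta \in \Phi_J$.
In view of its weight, $F_\beta$ is a polynomial without constant term in the $F_j$ with $j \in J$, and these kill $v$.

(2) If the inequalities hold, then $F^{(\cc)} v \neq 0$ by Theorem~\ref{thm:kashiwara}(2), so $\cc \in \B^{J,s}$ by~(1).
For the converse, we must show that $\varepsilon_j^*(\cc) = 0$ when $\cc \in \B^J$ and $j \in J$.
The monomial $F^{(\cc)}$ does not depend on the choice of the reduced word $(i_{\ell+1}, \dotsc, i_N)$ of $w_0 w_J w_0$.
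As this is the longest element of the standard parabolic subgroup $w_0 W_J w_0$, we may assume $s_{i_N} = w_0 s_j w_0$.
Then $\beta_N = -w_0 \alpha_{i_N} = \alpha_j$, and Theorem~\ref{thm:PBW} gives $\varepsilon_j^*(\cc) = c_{\alpha_j} = 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{PBW realization of special KR crystals}
\label{sec:KR}

\subsection{Kirillov--Reshetikhin modules}

From now on, fix $s \geq 1$ and put $\lambda = s\clfw_r$.
Let $W^{r,s}$ be the \defn{KR module}, with spectral parameter normalized as in~\cite[Sec.~3]{OS08}.
It is a finite dimensional $U_q'(\gaff)$-module with weights in $P$, and we use only the following two facts about it.

\begin{thm}
\label{thm:KR}
Let $r$ be a special node.
\begin{enumerate}[\rm (1)]
\item {\rm (\cite{Chari01,Her10})} As a $U_q(\g)$-module, $W^{r,s}$ is isomorphic to $V(\lambda)$.
\item {\rm (\cite[Prop.~3.4.4]{KMN92}, \cite[Rem.~3.1]{OS08})} The $U_q'(\gaff)$-module $W^{r,s}$ has a crystal pseudobase $(L, B)$.
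\end{enumerate}
\end{thm}

The \defn{KR crystal} is by definition $B^{r,s} = B/\{\pm 1\}$.

\subsection{The affine structure on Lusztig data}

We recall the model of~\cite{Kwon13,JK19,Jang22,JS26}.
Let $\oneb_\Theta$ be the Lusztig datum whose only nonzero entry is a $1$ at $\Theta$.
The crystal $\aff{\B}^{J,s}$ is the set $\B^{J,s}$, equipped with the operators $e_i, f_i$ of $B(\infty)$ for $i \in I_0$ and with
\[
e_0 \cc = \cc + \oneb_\Theta,
\qquad\qquad
f_0 \cc = \cc - \oneb_\Theta.
\]
For each of these operators, a result outside $\B^{J,s}$ is replaced by the null element $\zero$.
The crystal $T_\lambda \otimes \aff{\B}^{J,s}$ has the same graph, with weights shifted by $\lambda$:
\[
\wt(t_\lambda \otimes \cc) = \lambda - \sum_{\beta \in \Phi^+} c_\beta \beta.
\]
Its statistics are determined by $\varphi_i - \varepsilon_i = \inner{\wt}{\coroot_i}$ together with
\[
\varepsilon_i(t_\lambda \otimes \cc) = \varepsilon_i(\cc) \quad (i \in I_0),
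\qquad\qquad
\varphi_0(t_\lambda \otimes \cc) = c_\Theta.
\]

\begin{rem}
In~\cite{JS26}, the formula $\varphi_0 = c_\Theta$ is written before tensoring with $T_\lambda$.
A literal use of the tensor product rule would then lower both $\varepsilon_0$ and $\varphi_0$ by the constant $s$, making $\varphi_0$ negative on the element of weight $\lambda$.
So the formula has to be read after the shift, as we do here.
The arrows and weights are not affected.
\end{rem}

\begin{thm}[{Jang--Scrimshaw~\cite[Thm.~5.2]{JS26}}]
\label{thm:main}
For every affine Lie algebra $\gaff$, special node $r$, and integer $s \geq 1$, there is an isomorphism of $U_q'(\gaff)$-crystals
\[
T_{s\clfw_r} \otimes \aff{\B}^{J,s} \iso B^{r,s}.
\]
\end{thm}

The isomorphism will send $t_\lambda \otimes \cc$ to the class of $F^{(\cc)} v$.

\begin{ex}
Take type $C_2^{(1)}$ with $r = 2$ and $s = 1$.
Then $\ii_0 = (2,1,2,1)$ and $\ell = 3$, with $\beta_1 = \alpha_2$, $\beta_2 = \alpha_1 + \alpha_2$, and $\beta_3 = 2\alpha_1 + \alpha_2 = \Theta$.
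Writing $\cc$ as $c_{\beta_1} c_{\beta_2} c_{\beta_3}$, the classical crystal $\B^{J,1}$ is
\[
000 \xrightarrow{\ 2\ } 100 \xrightarrow{\ 1\ } 010 \xrightarrow{\ 1\ } 001 \xrightarrow{\ 2\ } 101.
\]
In the module we have $E_0 v = u F_\Theta v$ for a scalar $u$, and therefore $E_0 F_2 v = F_2 E_0 v = u F_2 F_\Theta v$.
These two identities correspond to the two $0$-arrows, $e_0(000) = 001$ and $e_0(100) = 101$.
\end{ex}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose $v \in L$ of weight $\lambda$ with $\overline{v} \in B$, and identify $W^{r,s}$ with $V(\lambda)$ so that $v$ is the highest weight vector.
Then $L_\lambda = Av$, so $L = L(\lambda)$ by Theorem~\ref{thm:kashiwara}(1).
Since $B \sqcup \{0\}$ is stable under the $f_i$, it contains the basis $B(\lambda)$ of $L/qL$, and hence $B = B(\lambda) \sqcup (-B(\lambda))$.
For $\cc \in \B^J$, put
\[
v_\cc = F^{(\cc)} v \in L,
\qquad\qquad
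b_\cc = \overline{v_\cc} \in L/qL.
\]
By Theorems~\ref{thm:kashiwara}(2) and~\ref{thm:PBW} and Lemma~\ref{lem:classical}, the $v_\cc$ span $L$ over $A$, we have $b_\cc = 0$ for $\cc \notin \B^{J,s}$, and
\[
\psi \colon T_\lambda \otimes \aff{\B}^{J,s} \longrightarrow B^{r,s},
\qquad
t_\lambda \otimes \cc \longmapsto \pm b_\cc,
\]
is an isomorphism of $U_q(\g)$-crystals.
It remains to treat the node $0$, for which we prove~\eqref{eq:intro}.

\begin{lem}
\label{lem:key}
For each $k \geq 0$ there is a unit $u_k$ of $A$ such that
\[
E_0^{(k)} v_\cc = u_k \, v_{\cc + k \oneb_\Theta}
\qquad \text{for all $\cc \in \B^J$ with $c_\Theta = 0$.}
\]
\end{lem}

\begin{proof}
We first find a unit $u_k$ with $E_0^{(k)} v = u_k F_\Theta^{(k)} v$.
Both vectors have weight $\lambda - k\Theta = w_J(\lambda - k\alpha_r)$.
If $k > s$, this is not a weight of $V(\lambda)$, so both vanish and we take $u_k = 1$.

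Suppose $k \leq s$.
We have $\inner{\lambda}{\coroot_0} = -s$, and $F_0 v = 0$ because $\lambda + \Theta$ is not a weight.
By~\eqref{eq:kashiwara_ops}, the vector $E_0^{(k)} v = e_0^k v$ lies in $L$.
It does not lie in $qL$, since $f_0^k$ sends it back to $v$.
On the other hand, the $v_\cc$ span $L$, so Lemma~\ref{lem:roots}(2) gives $L_{\lambda - k\Theta} = A F_\Theta^{(k)} v$.
Thus $E_0^{(k)} v = u_k F_\Theta^{(k)} v$ with $u_k \in A \setminus qA$.

Now let $\cc \in \B^J$ with $c_\Theta = 0$.
By~\eqref{eq:commute},
\[
E_0^{(k)} F^{(\cc)} v = F^{(\cc)} E_0^{(k)} v = u_k F^{(\cc)} F_\Theta^{(k)} v.
\]
Finally, $F^{(\cc)} F_\Theta^{(k)} = F^{(\cc + k \oneb_\Theta)}$, because $\Theta = \beta_\ell$ and $\cc$ is supported on $\beta_1, \dotsc, \beta_{\ell-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We determine the $0$-strings of $B^{r,s}$.
Let $\cc \in \B^{J,s}$ satisfy $f_0 b_\cc = 0$.
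If $c_\Theta$ were positive, then Lemma~\ref{lem:key} applied to $\cc - c_\Theta \oneb_\Theta$ would give $v_\cc \in E_0 W^{r,s}$, contrary to Lemma~\ref{lem:sl2}(1).
So $c_\Theta = 0$.

Let $0 \leq k \leq \varepsilon_0(b_\cc)$.
By Lemma~\ref{lem:key}, the vector $E_0^{(k)} v_\cc$ lies in $L$, and its class is $u_k(0) \, b_{\cc + k\oneb_\Theta}$.
By Lemma~\ref{lem:sl2}(2), the element $e_0^k b_\cc$ occurs in this class.
But $b_{\cc + k\oneb_\Theta}$ is either zero or a single element of $B$.
Therefore
\begin{equation}
\label{eq:string}
\cc + k\oneb_\Theta \in \B^{J,s}
\qquad \text{and} \qquad
e_0^k b_\cc = \pm b_{\cc + k\oneb_\Theta}.
\end{equation}

Now take any $\dd \in \B^{J,s}$, and put $k = \varphi_0(b_\dd)$.
Then $b_\dd = \pm e_0^k b_\cc$ for some $\cc$ as above.
Since $\psi$ is injective, \eqref{eq:string} yields $\dd = \cc + k\oneb_\Theta$, and so $\varphi_0(b_\dd) = d_\Theta$.
In particular, $f_0 b_\dd = 0$ when $d_\Theta = 0$.
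When $d_\Theta > 0$, we apply~\eqref{eq:string} with $k - 1$ in place of $k$ to get $\dd - \oneb_\Theta \in \B^{J,s}$ and
\[
f_0 b_\dd = \pm e_0^{k-1} b_\cc = \pm b_{\dd - \oneb_\Theta}.
\]
Hence the bijection $\psi$ commutes with $f_0$ and preserves $\varphi_0$.
In both crystals, $e_0$ is the partial inverse of $f_0$, and $\varepsilon_0$ is determined by $\varphi_0$ and the weight.
So $\psi$ is an isomorphism of $U_q'(\gaff)$-crystals.
\end{proof}

\end{document}
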